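\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newenvironment{proofclaim}
  {\par\noindent{\it Proof of the claim}. }{\hfill$\lozenge$\par\medskip}

\newcommand{\defin}[1]{\emph{#1}}
\newcommand{\sat}{\operatorname{sat}^*}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{The Induced Saturation Number of Almost All Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The induced saturation number $\sat(n,P)$ of a poset $P$ is the least size of a
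maximal family of subsets of an $n$-element set containing no induced copy of $P$.
It has been conjectured that this number is always either bounded or linear in $n$,
while the known general upper bound is a polynomial whose degree grows with $P$.
In this paper, we determine its order of magnitude for almost all posets: it is
$\Theta(\sqrt n)$. Thus, the conjectured upper bound holds for almost all posets,
and the conjectured lower bound fails for almost all posets. The result follows
from an explicit sufficient condition on $P$. We also show that every poset can be
extended, by adding an absolutely bounded number of elements, to a poset whose
induced saturation number is $O(\sqrt n)$.
\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite and non-empty. An \defin{inclusion
representation} of a poset $P$ assigns a set $S_x$ to each $x\in P$ so that
$S_x\subseteq S_y$ holds exactly when $x\le y$ in $P$. A family of sets is
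\defin{$P$-free} if no inclusion representation of $P$ takes all its sets from the
family. A family of subsets of $[n]=\{1,\dots,n\}$ is \defin{$P$-saturated} if it is
maximal among the $P$-free families of subsets of $[n]$. The least size of such a
family is the \defin{induced saturation number} $\sat(n,P)$, introduced by Ferrara,
Kay, Kramer, Martin, Reiniger, Smith, and Sullivan~\cite{FKK}.

The central question about this parameter is how it grows with $n$. Keszegh, Lemons,
Martin, P\'alv\"olgyi, and Patk\'os~\cite{KLMPP} conjectured that $\sat(n,P)$ is
either bounded or at least $n+1$. It is also conjectured that $\sat(n,P)=O(n)$ for
every poset $P$; see~\cite{BGIJ,IJglue}. Together, these two statements are known as
the bounded--linear dichotomy. It has been verified for special classes, including
complete multipartite posets~\cite{IJsums} and posets with at most four
elements~\cite{IJfour}.

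The general bounds are far apart. Freschi, Piga, Sharifzadeh, and
Treglown~\cite{FPST} proved that $\sat(n,P)$ is either bounded or at least $2\sqrt n$
for all $n\ge12$. Bastide, Groenland, Ivan, and Johnston~\cite{BGIJ} proved that
$\sat(n,P)=O(n^{\cw(P)-1})$. Here, the \defin{cube width} $\cw(P)$ is the least size
of $\bigcup_{x}S_x$ over those inclusion representations of $P$ that minimize
$\max_x|S_x|$. Bastide, Hodor, La, and Trotter~\cite{BHLT}, and independently
Fl\'idr, Ivan, and Jaffe~\cite{FIJ}, showed that $\cw(P)\le|P|$, which gives
$\sat(n,P)=O(n^{|P|-1})$.

We close this gap for typical posets. A statement holds for \defin{almost all} posets
if the proportion of posets on the ground set $[k]$ for which it holds tends to $1$
as $k\to\infty$.

\begin{theorem}\label{thm:typical}
For almost all posets $P$, we have $\sat(n,P)=\Theta(\sqrt n)$.
\end{theorem}

In this statement, $P$ is fixed while $n$ grows, and the implied constant depends on
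$P$. The theorem also holds when posets are counted up to isomorphism. It shows that
the upper bound in the dichotomy is true for almost all posets, and that the lower
bound is false for almost all posets.

No estimate of the cube width could give an exponent independent of $P$. Indeed,
there are at least $2^{\lfloor k^2/4\rfloor}$ posets on $[k]$, and at most $2^{wk}$ of
them can be represented by subsets of $[w]$. Hence, almost all posets satisfy
$\cw(P)>|P|/4-1$.

We derive Theorem~\ref{thm:typical} from a deterministic statement, whose proof is
elementary. Its formulation requires a few definitions.

\subsection{Generic posets}
A \defin{three-layer poset} is a poset partitioned into \defin{layers} $L_1,L_2,L_3$
such that $x<y$ is possible only when $x$ is in an earlier layer than $y$, and every
element of $L_1$ is below every element of $L_3$. The layer $L_2$ is
\defin{adjacent} to each of the other two. We call a three-layer poset
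\defin{generic} if it has the following two properties.
\begin{itemize}
\item \defin{Extension Property:} If $L$ and $L'$ are adjacent layers, in either
order, and $I,J$ are disjoint subsets of $L$ with $|I|+|J|\le3$, then at least four
elements of $L'$ are comparable with every element of $I$ and with no element of $J$.
\item \defin{Rigidity Property:} Neither of the subposets $L_1\cup L_2$ and
$L_2\cup L_3$ has an automorphism other than the identity.
\end{itemize}
Taking $I=J=\emptyset$, we see that every layer of a generic poset has at least four
elements. Note also that the dual of a generic poset is generic.

\begin{theorem}\label{thm:generic}
For every generic poset $P$, there is a constant $C$ such that
\[
2\sqrt n\le\sat(n,P)\le C\sqrt n\qquad\text{for all } n\ge12.
\]
\end{theorem}

The structure theorem of Kleitman and Rothschild~\cite{KR} implies that almost all
posets are generic, and so Theorem~\ref{thm:typical} follows.

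\subsection{Posets of larger height}
Ivan and Jaffe~\cite{IJglue} showed that adding at most three elements to any poset
can make its induced saturation number $O(n)$. Our construction reaches $O(\sqrt n)$,
still with a bounded number of new elements. Two distinct comparable elements form a
\defin{twin pair} if every other element is below both, above both, or incomparable
with both.

\begin{theorem}\label{thm:extension}
There is an absolute constant $k_0$ such that every poset $Q$ is a subposet of a
poset $P'$ with $|P'|\le|Q|+k_0$ and $\sat(n,P')=O(\sqrt n)$. If $Q$ has no twin
pair, then $\sat(n,P')=\Theta(\sqrt n)$.
\end{theorem}

Boolean lattices of dimension at least $2$ have no twin pair. Therefore, every poset
is a subposet of one whose induced saturation number is $\Theta(\sqrt n)$.

\subsection{Related ideas}
The lower bound in Theorem~\ref{thm:generic} follows from~\cite{FKK,FPST}, and our
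contribution is the upper bound. As in~\cite{BGIJ}, we construct a $P$-free family
and bound the size of all its $P$-free extensions. Dividing a family into small and
large sets, governed by a bounded part of the ground set, is familiar from saturated
Sperner systems~\cite{MNS}. The rows of a square grid and the complements of its
columns appear in~\cite{FPST}, where they show that the counting lemma behind the
bound $2\sqrt n$ is tight. We combine these ingredients with many modified copies of
the canonical inclusion representation, which assigns to each element its closed
down set.

\subsection{Outline of the paper}
Section~\ref{sec:construction} describes the construction, and
Section~\ref{sec:proof} uses it to prove Theorem~\ref{thm:generic}.
Theorems~\ref{thm:typical} and~\ref{thm:extension} are deduced in
Section~\ref{sec:implications}. We do not prove the linear upper bound for all
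posets, and Section~\ref{sec:conclusion} discusses one obstacle.

\subsection{Basic notation and conventions}
Subposets are always induced. We write $x\parallel y$ for incomparable elements, and
we set $D_P(x)=\{y\in P:y<x\}$ and $D_P[x]=D_P(x)\cup\{x\}$. The dual of $P$ is
denoted by $P^*$. A \defin{module} of $P$ is a subset $N$ such that each element
outside $N$ is below all of $N$, above all of $N$, or incomparable with all of $N$.

Posets have \defin{elements}, while the sets that represent them have
\defin{points}. For a family $\cG$ of subsets of a set $V$, we write
$\overline{\cG}=\{V-G:G\in\cG\}$.

\section{Combining inclusion representations}\label{sec:construction}

Fix a generic poset $P$ with layers $L_1,L_2,L_3$. The ground set of our family will
consist of a bounded set $K$ and a grid $H$ with about $\sqrt n$ rows and columns.
The intersection of a set $X$ with $K$ decides whether we try to use $X$ as a maximal
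or as a minimal element of $P$. In the first case we succeed unless $H-X$ is empty or
essentially a single row or column. In the second case the same applies to $X\cap H$.

Choose distinct $p,s\in L_3$. Using the Extension Property, choose distinct
$u_1,u_2\in L_2$ below $p$, and distinct $v,v_1,v_2\in L_2$ incomparable with both $p$
and $s$. Let $M=L_2-D_P(p)$. Make the same kind of choices for $P^*$. Objects
associated with $P^*$ carry a star; for example, $p^*\in L_1$.

\subsection{The bounded part}
Let $0$ be a symbol that is not an element of $P$, and set
\[
A=[3]\times(D_P(p)\cup\{0\}),\qquad
A^*=[3]\times(D_{P^*}(p^*)\cup\{0\}),\qquad W=A\times A^*.
\]
The point $(a,a^*)\in W$ has \defin{label} $a$ and \defin{dual label} $a^*$. Let $\cR$
consist of the sets $A\times\{a^*\}$ with $a^*\in A^*$. Let $\cR^*$ consist of all
subsets of $W$ that have exactly one point with each dual label.

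\begin{lemma}\label{lem:selector}
The following statements hold. They also hold when $\cR$, $A$, and labels are
interchanged with $\cR^*$, $A^*$, and dual labels.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item\label{W1} Every member of $\cR$ has exactly one point with each label in $A$.
\item\label{W2} For every $S\subseteq W$, either $S$ contains a member of $\cR$, or
$W-S$ contains a member of $\cR^*$.
\item\label{W3} If $R,R'\in\cR$ intersect, then no member of $\cR^*$ contains two
points of $R\cup R'$ with different labels. In particular, a member of $\cR$ and a
member of $\cR^*$ share at most one point.
\end{enumerate}
\end{lemma}

\begin{proof}
Both versions of~\ref{W1} hold by definition. If $S$ contains no member of $\cR$,
then $W-S$ has a point with each dual label. This gives~\ref{W2}, whose two versions
are equivalent. Intersecting members of $\cR$ are equal, which gives~\ref{W3}. The
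other version of~\ref{W3} holds because all points of a member of $\cR$ have the same
dual label.
\end{proof}

A \defin{gadget} is a pair $g=(R,j)$ with $R\in\cR$ and $j\in[3]$, and $j$ is its
\defin{type}. For $x\in D_P(p)\cup\{0\}$, let $g(x)$ be the point of $R$ with label
$(j,x)$. For $x\in M$, let $g(x)$ be a new point, used for no other gadget, and give
it the label $(j,x)$. These new points are the \defin{private points} of $g$. Thus,
$g(x)$ is defined and has label $(j,x)$ for every $x\in L_1\cup L_2\cup\{0\}$.

\defin{Dual gadgets} are defined in the same way from $P^*$, $\cR^*$, and dual labels,
and they have their own private points. Let $K$ consist of $W$ and all private points
of gadgets and dual gadgets. The set $K$ does not depend on $n$.

\subsection{The grid}
Let $n\ge|K|+9$, let $H$ be a set of $n-|K|$ further points, and let $V=K\cup H$. Set
$m=\lfloor\sqrt{|H|}\rfloor$, so that $m\ge3$ and $m^2\le|H|\le m^2+2m$. Partition $H$
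into an $m\times m$ array of \defin{cells} so that each diagonal cell has one, two, or
three points, and every other cell has one point. We regard each \defin{row} and each
\defin{column} as the union of its cells. A \defin{line} is a row or a column.

A subset of $H$ is \defin{exceptional} if it is empty, or if it is contained in a
line and meets every cell of that line. Each line has exactly one diagonal cell, so
there are at most $14m+1$ exceptional sets.

\subsection{The family}
For each type $j$ and each $x\in P-\{p\}$, we define a \defin{list} $\Lambda_j(x)$ of
subsets of $H$ by the table below. An entry $\emptyset$ means that the empty set is
the only member of the list.
\begin{center}
\medskip
\begin{tabular}{l|ccc}
$x$ & $j=1$ & $j=2$ & $j=3$\\ \hline
in $M-\{v_1,v_2\}$ & all rows & all columns & all rows\\
$v_i$, for $i\in[2]$ & the $i$th column & the $i$th row & all rows\\
$s$ & all rows & all columns & $\emptyset$\\
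$u_1$ & $\emptyset$ & $\emptyset$ & all rows\\
$u_2$ & $\emptyset$ & $\emptyset$ & all columns\\
any other element & $\emptyset$ & $\emptyset$ & $\emptyset$
\end{tabular}
\medskip
\end{center}
No member of a list properly contains another member of the same list. For
$t\in L_3-\{p\}$, set
\[
N_j(t)=
\begin{cases}
\{y\in L_2:y\parallel t\}-\{v\}&\text{if $t=s$ and $j\in\{1,2\}$},\\
\{y\in L_2:y\parallel t\}&\text{otherwise}.
\end{cases}
\]
The purpose of the first case is that, in types $1$ and $2$, the incomparability of
$v$ and $s$ has to be witnessed inside the grid.

For a gadget $g$ of type $j$, an element $x\in P-\{p\}$, and $\ell\in\Lambda_j(x)$,
define
\[
F_g(x,\ell)=
\begin{cases}
g\bigl(D_P[x]\cup\{0\}\bigr)\cup\ell&\text{if } x\in L_1\cup L_2,\\
V-\bigl(g(N_j(x))\cup\ell\bigr)&\text{if } x\in L_3-\{p\}.
\end{cases}
\]
Let $\cL$ be the family of all sets of the first form, and let $\cU$ be the family of
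all sets of the second form. The labels occurring in a set $F_g(x,\ell)\in\cL$
determine $j$ and $x$, although the set need not determine $g$. We call $x$ the
\defin{role} of this set.

Applying the same rules to $P^*$ and the dual gadgets gives families $\cL^*$ and
$\cU^*$ of subsets of $V$. Finally, let
\[
\cF=\cL\cup\cU\cup\overline{\cL^*}\cup\overline{\cU^*}.
\]
The sets in $\cL\cup\overline{\cU^*}$ are \defin{small}, and the sets in
$\cU\cup\overline{\cL^*}$ are \defin{large}. A small set meets $H$ in a line or not at
all, whereas a large set contains at least two lines. Hence, no large set is
contained in a small one. Observe that the points of $W$ contained in a set of
$\overline{\cU^*}$ lie in a single member of $\cR^*$. The same holds for the points of
$W$ omitted by a set of $\overline{\cL^*}$.

Passing from $\cF$ to $\overline{\cF}$ interchanges starred and unstarred objects. We
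will use no properties of $\cR$ and $\cR^*$ beyond those in
Lemma~\ref{lem:selector}. Consequently, each statement that we prove for $P$ and
$\cF$ has a counterpart for $P^*$ and $\overline{\cF}$, which we invoke with the words
\defin{by symmetry}.

\section{Proof of Theorem~\ref{thm:generic}}\label{sec:proof}

\subsection{Adding a set to the family}
We first identify sets whose addition to $\cF$ produces a copy of $P$.

\begin{lemma}\label{lem:adding}
Suppose that $X\subseteq V$ contains a member of $\cR$ and that $H-X$ is not
exceptional. Then there are a gadget $g$ and an inclusion representation
$(S_x:x\in P)$ of $P$ such that $S_p=X$ and every other $S_x$ has the form
$F_g(x,\ell_x)$.
\end{lemma}

\begin{proof}
Let $Z=H-X$, and note that $Z\ne\emptyset$. We choose a type $j$ and sets
$\ell_x\in\Lambda_j(x)$, specifying $\ell_x$ only when its list has more than one
member.
\begin{itemize}
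\item Suppose that $Z$ meets every column. Since $Z$ is not exceptional, it meets two
distinct rows $\ell$ and $\ell'$. Set $j=1$, set $\ell_v=\ell_s=\ell$, and set
$\ell_x=\ell'$ for $x\in M-\{v,v_1,v_2\}$.
\item Otherwise, if $Z$ meets every row, set $j=2$ and proceed in the same way with
rows and columns interchanged.
\item In the remaining case, set $j=3$. Let $\ell_{u_1}$ be a row and $\ell_{u_2}$ a
column, both disjoint from $Z$. For $x\in M$, let $\ell_x$ be a row that meets $Z$.
\end{itemize}
In each case, $\ell_x\subseteq X$ for all $x<p$, and $\ell_x\not\subseteq X$ for all
$x\in M$. Let $g=(R,j)$, where $R\in\cR$ is contained in $X$, and define the sets $S_x$
as in the statement.

For $x\in L_1$ we have $S_x=\{g(0),g(x)\}$. It follows that the sets assigned to
$L_1\cup L_2$ represent this subposet, and that $S_x\subseteq S_t$ for all $x\in L_1$
and $t\in L_3$.

Next, let $y\in L_2$ and $t\in L_3$. We check that $S_y\subseteq S_t$ if and only if
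$y<t$. For $t=p$, this follows from $R\subseteq X$ and the choice of $\ell_y$. For
$t\ne p$, the inclusion holds exactly when $y\notin N_j(t)$ and
$\ell_y\cap\ell_t=\emptyset$. This is immediately equivalent to $y<t$, unless $t=s$ and
$j\in\{1,2\}$. In that case, $y\notin N_j(s)$ means that $y<s$ or $y=v$. If $y<s$, then
$y\notin\{v,v_1,v_2\}$, so $\ell_y\in\{\emptyset,\ell'\}$ is disjoint from $\ell_s$. If
$y=v$, then $\ell_y=\ell_s\ne\emptyset$. This proves the equivalence.

Finally, let $t\in L_3$ and $x\in P-\{t\}$. By the Extension Property, there is
$y\in L_2$ with $y<t$ and $y\not\le x$. Then $S_y\subseteq S_t$ and
$S_y\not\subseteq S_x$, so $S_t\not\subseteq S_x$.
\end{proof}

\subsection{The family is $P$-free}
The main task is to show that a copy of $P$ cannot be assembled from the sets of the
various gadgets. We begin with the inclusions among small sets.

\begin{lemma}\label{lem:small}
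Let $F,G\in\cF$, where $G$ is small and $F\subsetneq G$. Then $G\in\cL$. Moreover,
whenever $G=F_g(y,\ell)$, we have $y\in L_2$ and $F=F_g(x,\emptyset)=\{g(0),g(x)\}$ for
some $x<y$.
\end{lemma}

\begin{proof}
The set $F$ is small. Suppose first that $F\in\overline{\cU^*}$, say
$F=h(N^*_j(t))\cup\ell'$, where $h$ is a dual gadget of type $j$ and
$t\in L_1-\{p^*\}$. At least four elements of $L_2$ are incomparable with both $t$ and
$p^*$, so $F$ contains a private point of $h$. Since $G$ is small and contains this
point, $G=h(N^*_j(t'))\cup\ell''$ for some $t'$ and $\ell''$. Then
$N_j^*(t)\subseteq N_j^*(t')$, and the Extension Property forces $t=t'$. Now
$\ell'\subsetneq\ell''$ are members of the same list, which is impossible.

Therefore $F\in\cL$. Let $x$ be its role. Since $D_P[x]$ meets $L_1$, and
$L_1\subseteq D_P(p)$, the set $F$ contains two points of some member of $\cR$.
By~\ref{W3}, no set in $\overline{\cU^*}$ contains both. Hence $G\in\cL$, say
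$G=F_g(y,\ell)$. Comparing labels, we see that $F$ and $G$ come from gadgets of the
same type, that $x\le y$, and that $F-H=g(D_P[x]\cup\{0\})$. If $x=y$, then
$F\cap H\subsetneq\ell$ are again members of the same list. So $x<y$, which means that
$x\in L_1$, $y\in L_2$, and $F\cap H=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:free}
The family $\cF$ is $P$-free.
\end{lemma}

\begin{proof}
Suppose that $(S_x:x\in P)$ is an inclusion representation of $P$ with all its sets in
$\cF$.

\begin{claim*}
The sets $S_y$ with $y\in L_2$ are all small or all large.
\end{claim*}

\begin{proofclaim}
Suppose that $y,z\in L_2$, where $S_y$ is small and $S_z$ is large. By
Lemma~\ref{lem:small}, there is a gadget $g=(R,j)$ such that the sets $S_x$ with $x<y$
are distinct two-point subsets of $R$, each containing $g(0)$. Some $x$ is below both
$y$ and $z$, so $g(0)\in S_z$. At least two elements are below $y$ and not below $z$,
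so $S_z$ omits at least two points of $R$.

On the other hand, $S_z$ is properly contained in another set of $\cF$. By
Lemma~\ref{lem:small} and symmetry, $S_z\in\overline{\cL^*}$. By~\ref{W3}, it omits at
most one point of $R$, a contradiction.
\end{proofclaim}

By symmetry, we may assume that these sets are all small. Lemma~\ref{lem:small} now
shows that $S_x\in\cL$ for each $x\in L_1\cup L_2$, and that the role $\pi(x)$ of $S_x$
is in the same layer as $x$. For each $y\in L_2$, fix a gadget $g_y$ and a set $\ell_y$
such that $S_y=F_{g_y}(\pi(y),\ell_y)$. The same lemma gives
\begin{equation}\label{eq:below}
S_x=\{g_y(0),g_y(\pi(x))\}\quad\text{and}\quad\pi(x)<\pi(y)\qquad\text{whenever }x<y.
\end{equation}
Any two elements of $L_2$ have a common element below them, so the point $g_y(0)$ is
the same for all $y\in L_2$. In particular, the gadgets $g_y$ have a common type $j$.

\begin{claim*}
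The map $\pi$ is the identity.
\end{claim*}

\begin{proofclaim}
Any two elements of $L_1$ are below a common element of $L_2$, so~\eqref{eq:below}
shows that $\pi$ is injective on $L_1$. Choose $r\ge1$ such that $\pi^r$ fixes $L_1$
pointwise. Since $\pi$ preserves the order, $D_P(y)\subseteq D_P(\pi^r(y))$ for each
$y\in L_2$. The Extension Property then gives $\pi^r(y)=y$. Thus, $\pi$ has the
order-preserving inverse $\pi^{r-1}$, and the Rigidity Property applies.
\end{proofclaim}

For $y\in L_2$, let $c_y=g_y(y)$. This point has label $(j,y)$, and
\[
S_y=\{c_y\}\cup\ell_y\cup\bigcup_{x<y}S_x,\qquad\text{where }\ell_y\in\Lambda_j(y).
\]
Each $S_t$ with $t\in L_3$ is large, since by Lemma~\ref{lem:small} there is no chain
of three small sets. Also, $S_t$ contains $S_x$ for every $x\in L_1$. Therefore, for all
$y\in L_2$ and $t\in L_3$,
\begin{equation}\label{eq:top}
y<t\quad\text{if and only if}\quad c_y\in S_t\ \text{ and }\ \ell_y\subseteq S_t.
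\end{equation}

\begin{claim*}
For each $t\in L_3-\{p\}$, we have $S_t=F_{g_t}(t,\ell_t)$ for some gadget $g_t$ of
type $j$ and some $\ell_t\in\Lambda_j(t)$.
\end{claim*}

\begin{proofclaim}
Call $y\in L_2$ \defin{plain} if $y<p$ and $y\notin\{u_1,u_2\}$. For a plain $y$, we
have $c_y\in W$ and $\ell_y=\emptyset$. By the Extension Property, there are two
distinct plain elements $y,y'$ incomparable with $t$. By~\eqref{eq:top}, $S_t$ omits
$c_y$ and $c_{y'}$. These points have different labels, and they lie in members of
$\cR$ that share the point $g_y(0)$. By~\ref{W3}, no member of $\cR^*$ contains both,
so $S_t\notin\overline{\cL^*}$.

Hence $S_t=F_{g_t}(t',\ell_t)\in\cU$ for some $t'\in L_3-\{p\}$. The gadget $g_t$ has
type $j$, since $S_t$ omits $c_y$. If $t'\ne t$, then the Extension Property, with
$I=\{p,t'\}$ and $J=\{t\}$, gives a plain element $z$ with $z<t'$ and $z\parallel t$. As
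$z\notin N_j(t')$, the set $S_t$ contains every point with label $(j,z)$, including
$c_z$. This contradicts~\eqref{eq:top}.
\end{proofclaim}

\begin{claim*}
There is a gadget $g$ of type $j$ such that $c_y=g(y)$ for all $y\in L_2$.
\end{claim*}

\begin{proofclaim}
Let $t\in L_3-\{p,s\}$. Then $S_t=V-g_t(N_j(t))$ contains $H$. If $y\in L_2$ and
$y\parallel t$, then $c_y\notin S_t$ by~\eqref{eq:top}, and comparing labels gives
$c_y=g_t(y)$.

For any $t,t'\in L_3-\{p,s\}$, some $y\in L_2$ is incomparable with $p$, $t$, and $t'$.
Then $g_t(y)=c_y=g_{t'}(y)$ is a private point, so $g_t=g_{t'}$. Let $g$ be this common
gadget. Every $y\in L_2$ is incomparable with some element of $L_3-\{p,s\}$, and the
claim follows.
\end{proofclaim}

\begin{claim*}
The set $S_p$ contains $c_y$ for every $y\in L_2$.
\end{claim*}

\begin{proofclaim}
Suppose that $c_y\notin S_p$. By~\eqref{eq:top} we have $y\in M$, so $c_y$ is a private
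point of $g$. A large set omitting such a point has the form $F_g(t,\ell)$ with
$t\in L_3-\{p\}$. Choose $z\in L_2$ with $z<p$ and $z\parallel t$. Then $z\ne v$, so
$z\in N_j(t)$, and $S_p$ omits $g(z)=c_z$. This contradicts~\eqref{eq:top}.
\end{proofclaim}

Let $Z=H-S_p$. By the last claim and~\eqref{eq:top}, for $y\in L_2$, the set $Z$ meets
$\ell_y$ if and only if $y\in M$. In particular, $Z\ne\emptyset$. Since $S_p$ is large,
$Z$ is a line.

If $j=3$, then $Z$ is disjoint from the row $\ell_{u_1}$ and from the column
$\ell_{u_2}$, which is impossible for a line.

Suppose that $j=1$. Then $Z$ meets the two distinct columns $\ell_{v_1}$ and
$\ell_{v_2}$, so $Z$ is a row. Since $v\notin N_1(s)$, we have $c_v\in S_s$. But
$v\parallel s$, so by~\eqref{eq:top} the rows $\ell_v$ and $\ell_s$ meet, that is,
$\ell_v=\ell_s$. Now choose $y\in M$ with $y<s$. Then $y\notin\{v_1,v_2\}$, so $\ell_y$ is
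a row, and it is disjoint from $\ell_s$ by~\eqref{eq:top}. The row $Z$ thus meets the
two distinct rows $\ell_v$ and $\ell_y$, a contradiction. The case $j=2$ is the same
with rows and columns interchanged.
\end{proof}

\subsection{The two bounds}
For the lower bound, we use~\cite[Lemma~2.2]{FPST}: if $\cG$ is a family of subsets of
$[n]$, and every singleton of $[n]$ equals $F-G$ for some $F,G\in\cG$, then
$|\cG|\ge\min\{2\sqrt n,\,n/2+1\}$. The next statement is known~\cite{FKK,FPST}, and we
recall the short argument.

\begin{lemma}\label{lem:lower}
If a poset $Q$ has no greatest element and no twin pair, then $\sat(n,Q)\ge2\sqrt n$
for all $n\ge12$.
\end{lemma}

\begin{proof}
Let $\cG$ be $Q$-saturated. Since $Q$ has no greatest element, $[n]\in\cG$. Given
$i\in[n]$, let $F$ be a minimal member of $\cG$ containing $i$, and let $X=F-\{i\}$.
Suppose that no $G\in\cG$ satisfies $F-G=\{i\}$. Then $X\notin\cG$, and every member
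containing $X$ contains $F$. Also, every member properly contained in $F$ is contained
in $X$. Thus, $X$ and $F$ form a twin pair in $\cG\cup\{X\}$. This family contains a
copy of $Q$, which must use $X$ and so cannot use $F$. Replacing $X$ by $F$ gives a
copy of $Q$ in $\cG$, a contradiction. Hence the quoted lemma applies, and
$n/2+1\ge2\sqrt n$ for $n\ge12$.
\end{proof}

\begin{lemma}\label{lem:prime}
The only module of a generic poset $P$ with at least two elements is $P$ itself.
\end{lemma}

\begin{proof}
Let $N$ be a module containing distinct elements $x$ and $y$. If they are in different
layers, then $y$ is comparable with some $x'\ne x$ in the layer of $x$, and so
$x'\in N$. We may therefore assume that $x$ and $y$ are in the same layer $L$. For
$w\in L-\{x,y\}$, choose $e$ in an adjacent layer that is comparable with $x$ and $w$
but not with $y$. Then $e\in N$. As $w$ is comparable with $e$ but not with $x$, also
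$w\in N$. Thus $L\subseteq N$. Every element of an adjacent layer is comparable with
some but not all elements of $L$, so that layer is contained in $N$ too. Repeating
this step gives $N=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
A twin pair is a module, so the lower bound follows from Lemmas~\ref{lem:lower}
and~\ref{lem:prime}.

For the upper bound, we may assume that $n\ge|K|+9$, and we identify $V$ with $[n]$. By
Lemma~\ref{lem:free}, $\cF$ extends to a $P$-saturated family $\cG$. Fix
$S\subseteq K$, and consider the sets $X\in\cG$ with $X\cap K=S$. If $S$ contains a
member of $\cR$, then $H-X$ is exceptional for each such $X$, by
Lemma~\ref{lem:adding}. Otherwise, $V-X$ contains a member of $\cR^*$ by~\ref{W2}, and
by symmetry $X\cap H$ is exceptional for each such $X$. In either case, there are at
most $14m+1$ of these sets. Hence
\[
\sat(n,P)\le|\cG|\le2^{|K|}(14m+1)\le 15\cdot2^{|K|}\sqrt n.\qedhere
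\]
\end{proof}

\section{Some implications}\label{sec:implications}

\subsection{Almost all posets}
We use the following form of the theorem of Kleitman and Rothschild~\cite{KR}; see
also~\cite{BPS}.

\begin{theorem}[Kleitman and Rothschild]\label{thm:KR}
Almost all posets on $[k]$ are three-layer posets in which every layer has at least
$k/5$ elements.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
By Theorem~\ref{thm:generic}, it suffices to show that almost all posets are generic.
Fix a partition $(L_1,L_2,L_3)$ of $[k]$ into sets of size at least $k/5$. In a
uniformly random three-layer poset with these layers, the pairs of elements from
adjacent layers are comparable independently, each with probability $1/2$.

There are $O(k^3)$ choices of $L,L',I,J$ in the Extension Property. For each choice,
the number of suitable elements of $L'$ is binomial, with at least $k/5$ trials and
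success probability at least $1/8$. Hence, the property fails with probability
$e^{-\Omega(k)}$.

When the Extension Property holds, every automorphism of the union of two adjacent
layers $L,L'$ preserves both layers. A permutation that preserves these layers and
moves exactly $r$ elements moves at least $rk/10$ pairs in $L\times L'$. Each orbit of a
moved pair has size at least two, so the permutation is an automorphism with
probability at most $2^{-rk/20}$. There are at most $k^r$ such permutations, and
$\sum_{r\ge2}(k2^{-k/20})^r=o(1)$.

Thus, a proportion $1-o(1)$ of the three-layer posets with the given layers are
generic, uniformly over the partitions. A generic poset determines its layers, as
$L_1$ and $L_3$ are its sets of minimal and maximal elements. Summing over the
partitions and applying Theorem~\ref{thm:KR} completes the proof.
\end{proof}

Pr\"omel~\cite{Promel} proved that if $a_k$ is the number of posets on $[k]$, then the
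number of their isomorphism classes is $(1+o(1))a_k/k!$. The generic posets form at
least $(1-o(1))a_k/k!$ classes. Hence, Theorem~\ref{thm:typical} also holds for
unlabelled posets.

\subsection{Extending an arbitrary poset}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
We have just seen that generic posets exist. Fix one, call it $P$, and let $k_0=|P|$.
Fix $z\in L_2$, and carry out the construction of Section~\ref{sec:construction} with
$p$ and $p^*$ chosen incomparable with $z$. Let $P'$ be obtained from $P$ by replacing
$z$ with a module isomorphic to $Q$.

Add to $V$ two disjoint copies $E$ and $E^*$ of the ground set of $Q$. For $q\in Q$, let
$E_q\subseteq E$ and $E_q^*\subseteq E^*$ be the copies of $D_Q[q]$. Define the
\defin{class} of a set $F\in\cF$ to be
\begin{itemize}
\item $\{F\cup E_q:q\in Q\}$, if $F\in\cL$ has role $z$;
\item $\{F\}$, if $F$ is any other small set;
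\item $\{F\cup E\cup E_q^*:q\in Q\}$, if $V-F\in\cL^*$ has role $z$;
\item $\{F\cup E\cup E^*\}$, if $F$ is any other large set.
\end{itemize}
Let $\cF'$ be the union of the classes. If $F'$ and $G'$ are in the classes of distinct
sets $F$ and $G$, then
\begin{equation}\label{eq:classes}
F'\subseteq G'\quad\text{if and only if}\quad F\subseteq G.
\end{equation}
The forward implication follows by intersecting with $V$. The converse is clear when
$F$ is small and $G$ is large. When both are small, Lemma~\ref{lem:small} gives $F'=F$.
When both are large, symmetry gives $G'=G\cup E\cup E^*$.

Suppose that $P'$ has an inclusion representation in $\cF'$. For each $q\in Q$,
consider the copy $(P-\{z\})\cup\{q\}$ of $P$ in $P'$. By~\eqref{eq:classes}, the
elements of this copy that are represented in any given class form a module. By
Lemma~\ref{lem:prime}, its elements are represented either in pairwise distinct
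classes or in a single class. The first option gives a copy of $P$ in $\cF$, contrary
to Lemma~\ref{lem:free}. So the second holds for every $q$, and all of $P'$ is
represented in one class. This is impossible, since a class has at most $|Q|$ members.
Therefore, $\cF'$ is $P'$-free.

Now let $X'\subseteq V\cup E\cup E^*$, and suppose that $X=X'\cap V$ satisfies the
hypotheses of Lemma~\ref{lem:adding}. In the representation given by that lemma,
replace $X$ by $X'$ and every other set by its class. The set $S_z$ becomes a copy of
$Q$, and all other classes used have one member. The sets below $X$ are unchanged,
since $z\parallel p$, and every non-inclusion is still witnessed in $V$. Together
with~\eqref{eq:classes}, this shows that $\cF'\cup\{X'\}$ contains a copy of $P'$. The
symmetric statement holds because $z\parallel p^*$.

Counting as in the proof of Theorem~\ref{thm:generic}, every $P'$-saturated family
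extending $\cF'$ has at most $2^{|K|+2|Q|}(14m+1)$ members. Hence
$\sat(n,P')=O(\sqrt n)$. Finally, by Lemma~\ref{lem:prime}, any twin pair of $P'$ lies
inside $Q$. If $Q$ has none, then Lemma~\ref{lem:lower} gives the matching lower bound.
\end{proof}

\section{Revisiting the linear upper bound}\label{sec:conclusion}

Whether $\sat(n,P)=O(n)$ holds for every poset remains open, and so does the existence
of any exponent that works for all posets. Our construction relies on $P-D_P[p]$ having
several minimal elements. This is what allows one copy of $P-\{p\}$ to test a set
against several lines at once.

The standard examples are at the opposite extreme. For $d\ge3$, the \defin{standard
example} $S_d$ has minimal elements $a_1,\dots,a_d$ and maximal elements
$b_1,\dots,b_d$, with $a_i<b_j$ exactly when $i\ne j$. Removing the closed down set of
$b_i$ leaves $a_i$ as the only minimal element. For these posets, the most natural
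starting family cannot give a uniform exponent.

\begin{proposition}
If an $S_d$-saturated family contains all singletons, then it contains every set of
size at most $d-2$.
\end{proposition}

\begin{proof}
Suppose that adding a set $X$ with $|X|\le d-2$ to such a family $\cG$ creates a
representation of $S_d$, in which $a_i$ and $b_i$ are assigned $A_i$ and $B_i$. Choose
$e_i\in A_i-B_i$ for each $i$. Then $e_i\in B_j$ exactly when $i\ne j$. Thus
$|B_j|\ge d-1$, and so $B_j\in\cG$, for every $j$. The sets $\{e_i\}$ and $B_j$ now
represent $S_d$ in $\cG$, a contradiction.
\end{proof}

Deciding whether $\sat(n,S_d)=O(n)$ for every $d$ therefore seems to be a good next
test of the conjectured upper bound.

\end{document}
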